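\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The hypercube of fibered Dehn twists as a single Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezazadegan's spectral sequence computes the Floer homology of a Lagrangian
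submanifold, after several fibered Dehn twists, from a hypercube of resolutions.
We give a short proof in which the hypercube is the Floer complex of one pair of
Lagrangians. One member of the pair is a product of surgery traces, and the
filtration comes from the open mapping theorem.

The exact triangle for a fibered twist is not assumed; it comes out as the case
of one twist. The proof uses no Lefschetz--Bott fibrations, no
higher-dimensional families of quilts and no $A_\infty$ structures.
\end{abstract}

\maketitle

\section{Introduction}

A hypercube of chain complexes is normally assembled from chain maps, homotopies
and higher homotopies, and most of the labor lies in making these coherent. If
the hypercube is itself a Floer complex, coherence is just the equation
$\partial^2=0$. We show that the hypercube of a composition of fibered Dehn
twists can be obtained in this way. Coefficients are in $\Z/2$ throughout.

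Let $C$ be a coisotropic submanifold of a symplectic manifold $M$, fibered in
spheres over $B$. The fibered Dehn twist $\tau_C$ has two resolutions: the
diagonal $\Delta$, and the generalized correspondence $C^tC$ which goes from $M$
to $B$ and back. For Lagrangians $L,L'\subset M$, counting quilted pairs of
pants, in which the $B$-patch ends in a cap, defines a map
\[
\mu\colon CF(L,C^tC,L')\longrightarrow CF(L,\Delta,L').
\]
The same quilt turned upside down defines a map $\mu^t$ in the other direction.

Now take such submanifolds $C_1,\dots,C_N$, with bases $B_j$, and signs
$\eps_1,\dots,\eps_N$. Put $(C_j^0,C_j^1)=(C_j^tC_j,\Delta)$ if $\eps_j=1$, and
$(C_j^0,C_j^1)=(\Delta,C_j^tC_j)$ if $\eps_j=-1$. Give $\{0,1\}^N$ the product
order and write
\[
HF_I=HF(L,C_N^{I_N},\dots,C_1^{I_1},L'),\qquad
\sigma(I)=\sum_{I_j=0}\dim_\C B_j,\qquad n_-=\#\{j:\eps_j=-1\}.
\]
If $J$ is obtained from $I$ by raising the $j$th entry, let
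$\mu_{I,J}\colon HF_I\to HF_J$ be the map $\mu$ or $\mu^t$ applied at the $j$th
place. The following is the main theorem of \cite{R}.

\begin{theorem}[Rezazadegan]\label{main}
Suppose that $M,L,L'$ and the $C_j$ are admissible in the sense of
Definition~\ref{adm}. Then the complex
\begin{equation}\label{target}
CF\bigl(L,\tau_{C_N}^{\eps_N}\circ\dots\circ\tau_{C_1}^{\eps_1}(L')\bigr)
\end{equation}
is homotopy equivalent to a complex $CF_\oplus=\bigoplus_{I\in\{0,1\}^N}CF_I$
with a cubic filtration, that is, with
$\partial\, CF_I\subset\bigoplus_{J\ge I}CF_J$. The associated spectral sequence
converges to the homology of \eqref{target}. It has
\[
E_1=\bigoplus_I HF_I[\sigma(I)-n_-],
\]
and $d_1$ is the sum of the maps $\mu_{I,J}$ over the edges of the cube.
\end{theorem}

The shifts refer to the graded case. Their normalization is recalled in
Section~\ref{sec:ss}.

Here is the idea. To each twist belongs an explicit Lagrangian
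$V\subset M\times M^-\times\C$ whose projection to $\C$ is a slightly thickened
cross (Figure~\ref{fig}). The two resolutions lie over the two axes, and the
fiber over the origin is isotopic to the graph of the twist. We multiply the $N$
Lagrangians $V$ and test the product against one curve in each plane. If the
curves pass through the origin, we see \eqref{target}. If they are moved so as
to cross the axes separately, we see the $2^N$ resolutions, and a holomorphic
strip can go from one axis to the other in one direction only. This gives the
filtration. A single one-dimensional moduli space then identifies the edge maps.

The proof in \cite{R} starts from the exact triangle of Wehrheim and Woodward
\cite{WWtri}, which extends Seidel's \cite{Se} and rests on Lefschetz--Bott
fibrations and a low-energy argument over a Novikov ring. It builds the hypercube
from compactified families of quilts and compares it with \eqref{target} by
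induction, using further families of quilted fibrations. Later work offers a
second route. Mak and Wu \cite{MW} derived the triangle from Lagrangian surgery
and the cobordism theory of Biran and Cornea \cite{BC1,BC2}. One can then iterate
it algebraically, by means of $A_\infty$ functors for correspondences \cite{MWW}.
Zhang \cite{Z} carries out such an iteration for Lagrangian spheres in the
$\Z$-graded setting, where a rank argument determines the connecting maps.

Several of our ingredients come from these and related papers. The Lagrangian
$V$ is the trace of the flow surgery of \cite{MW}, left uncut, and the isotopy
between its central fiber and the graph of the twist is due to Mak and Wu. The
use of the open mapping theorem, including the ``bottleneck'' at the origin, is
due to Biran and Cornea. We pass between $C^tC$ and its geometric composition by
the map of Lekili and Lipyanskiy \cite{LL}. Cobordisms with several planar
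directions appear in Nadler and Tanaka \cite{NT}, and explicit holomorphic
teardrops on surgery traces, akin to the strips of Lemma~\ref{model}, appear in
Hicks \cite{H}. What is new, to our knowledge, is the use of the product of the
traces in place of any iteration, and the direct identification of the edge maps
with pairs of pants.

We prove all the properties of $V$ that we need. Apart from the foundations of
Floer theory recalled in Section~\ref{sec:floer}, we quote only the fact from
\cite{LL} that certain constant quilts are regular of index zero.

\begin{remark}
The components of $\partial$ between nonadjacent vertices count ordinary strips.
We do not compare them with the polygon counts of \cite[Section 4]{R}, which do
not enter the statement of Theorem~\ref{main}.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:trace}
constructs $V$. In Section~\ref{sec:cube} we define the hypercube and compute
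its edges. Theorem~\ref{main} is proved in Section~\ref{sec:ss}. The $C_j$ are
assumed compact until Section~\ref{sec:noncompact}, which removes this
assumption.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibered Dehn twists}
The manifolds $M$ and $C$ are connected. That $C\subset(M,\omega)$ is
\emph{spheric} means that its null foliation is a bundle $C\to B$ with fiber
$S^k$, $k\geq1$, and structure group $SO(k+1)$. A neighborhood $U$ of $C$ is then
identified with a neighborhood of $C$ in the associated $T^*S^k$-bundle, with its
minimal coupling form \cite[Section 2.2]{WWtri}.

Write $\rho(y)$ for the length of a covector $y$ and $b\cdot y$ for its multiple
by $b\geq 0$. Let $G_c$ be the Hamiltonian flow of $h=\rho^2/2$, with the
convention $\iota_{X_h}\omega=-dh$. It is the geodesic flow in each fiber, so
$G_c(b\cdot y)=b\cdot G_{bc}(y)$. Fix $r<1/2$ with $\{\rho\le2r\}\subset U$. A
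\emph{profile} is a smooth nonincreasing function $\nu$ such that $\nu-\pi$ is
odd and $\nu=0$ on $[r,\infty)$. The twist is the identity outside $U$ and
\[
\tau_C(b\cdot y)=b\cdot G_{\nu(b)}(y)\qquad(\rho(y)=1,\ b\ge0).
\]
Its Hamiltonian isotopy class does not depend on $\nu$. Replacing $\omega$ by
$-\omega$ reverses $G$, and so exchanges $\tau_C$ and $\tau_C^{-1}$.

In $X=M\times M^-$ we have three Lagrangians: the diagonal $\Delta$, the graph
$\Gamma=\{(\tau_Cy,y)\}$, and $K=C\times_BC$, which is the embedded composition
of $C^tC$. Let $\theta(x,y)$ be the distance in the fiber sphere, for
$(x,y)\in K$. The intersection of $K$ and $\Delta$ is clean and equals the
diagonal $\Delta_C$ of $C$. Since $G_{\theta/\rho}$ is the time $\theta$ flow of
$\rho$ on $U\setminus C$,
\begin{equation}\label{pullback}
\text{the map }(y,\theta)\mapsto(G_{\theta/\rho(y)}\,y,\;y)
\text{ pulls }\omega_X\text{ back to }d\rho\wedge d\theta .
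\end{equation}

\subsection{Admissibility}

\begin{definition}[{Admissibility Condition, \cite[Section 4]{R}}]\label{adm}
Regard $C_j$ as a Lagrangian in $M^-\times B_j$. The data are \emph{admissible}
if the ambient manifolds and the Lagrangians $L,L',C_j$ are of one of the
following types.
\begin{enumerate}
\item[(i)] All are compact and monotone with the same constant. Each Lagrangian
has minimal Maslov number at least $3$, and its fundamental group has torsion
image in that of the ambient manifold.
\item[(ii)] The ambient manifolds are exact with convex boundary, and the
Lagrangians are compact and exact.
\item[(iii)] All are compact and monotone with the same constant. The Lagrangians
are balanced (Bohr--Sommerfeld monotone) and have vanishing relative $\pi_2$.
\item[(iv)] The ambient manifolds are Stein of finite type. The Lagrangians are
exact, and invariant under the Liouville flow outside a compact set.
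\end{enumerate}
\end{definition}

We make two conventions explicit. As in \cite{WWfloer}, a monotone manifold has
$[\omega]=2\lambda c_1$ in real cohomology, with $\lambda>0$. In (iv) some
condition at infinity is needed for the Floer groups to be defined. Following
\cite{R1}, we take one of $L,L'$ to be compact; the correspondences $C_j$ are
automatically proper. In the exact cases put $\lambda=0$. Convex boundaries are
always completed by cones.

In every case the circle bundle of $(\det_\C TM)^{\otimes2}$ carries an invariant
one-form $\alpha$ with $d\alpha=\omega$ whose restriction to the fibers is
proportional to $\lambda$, and likewise for the $B_j$ and for products. A
Lagrangian lifts to this bundle by its tangent planes. We call it
\emph{balanced} if $\alpha$ is exact on the lift. We use the following two
consequences of admissibility.
\begin{enumerate}
\item[(A)] $L,L'$, the $C_j$ and the diagonals are balanced.
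\item[(B)] A disk of positive area with boundary on one of them has Maslov index
at least $3$.
\end{enumerate}
For (A) in case (i), a multiple of any loop bounds a disk, so the periods of
$\alpha$ vanish by monotonicity. For the diagonals in (B), note that a sphere in
$M$ or $B_j$ can be viewed as a disk on $C_j$.

\begin{lemma}\label{K}
$K$ is orientable and satisfies \textup{(A)} and \textup{(B)}.
\end{lemma}

\begin{proof}
The second projection makes $K$ an oriented sphere bundle over the orientable
manifold $C$, with section $\Delta_C$. So a loop in $K$ is homotopic to the
product of a loop in $\Delta_C$ and a loop in a fiber. Along the first, $TK$ is
homotopic to $T\Delta$, because the intersection is clean. Along the second, it
is the tangent space of the correspondence $C$ plus a constant summand. This
gives (A). If the loop bounds a disk in $X$, the second projection shows that the
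first factor is contractible in $M$, and then so is the other. The disk is thus
the sum of spheres in $M$ and a disk on $C$, which gives (B).
\end{proof}

\subsection{Floer theory}\label{sec:floer}
We use monotone and exact Floer theory \cite{Oh} and its quilted version
\cite{WWfloer,WWquilts}, including the fact that quilt maps compose under gluing
and are invariant, on homology, under deformation. A strip $\R\times[0,1]$
counted in $CF(L_0,L_1)$ has the side $t=0$ on $L_0$ and its input at
$s=+\infty$. Put
\[
P=X^N,\qquad \cN=L\times\Delta^{N-1}\times L'\subset P,
\]
where the diagonals join neighboring copies of $X$. For Lagrangians
$D_j\subset X$, folding identifies $HF(L,D_N,\dots,D_1,L')$ with
$HF(\cN,D_N\times\dots\times D_1)$. We perturb $\cN$ by Hamiltonian
diffeomorphisms of the factors so that it is transverse to the finitely many such
products that occur.

Almost complex structures are tame and domain dependent. Along boundaries and
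seams, and outside a compact set, they are \emph{split}: they are products of
compatible structures on the factors, conical at infinity and standard on $\C$.
A disk bubble is therefore a tuple of disks on the individual Lagrangians. All
our Lagrangians will be balanced, and all but $L,L'$ orientable, so a nonconstant
bubble has Maslov index at least $2$. Hence bubbles do not affect moduli spaces
of dimension at most one, with the usual exception: to prove $\partial^2=0$ one
must exclude disks of Maslov index $2$ through a generator. We also use three
standard facts.

\begin{enumerate}
\item[(F1)] A \emph{free corner} is a strip-like end whose two Lagrangians meet
cleanly, and at which the curve may converge to any point of a given component of
the intersection. Fredholm theory and Gromov compactness hold for such curves.
Strips may break off at the corner, and a broken curve with regular components
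and transverse evaluation maps can be glued, uniquely for each large gluing
length. See \cite{FOOO,Sch} and \cite[Section 2]{LL}.
\item[(F2)] For balanced Lagrangians and a given type of domain,
$\area(u)-\lambda\ind(u)$ is a sum of contributions from the ends of $u$. Each
depends only on the component of the intersection to which that end converges.
This is Stokes' theorem for $\alpha$; compare \cite[Section 4.1]{WWfloer}. A
strip from a component to itself closes up to an annulus, so its area is
$\lambda$ times a Maslov index, which is even if both Lagrangians are orientable.
\item[(F3)] Suppose that the manifolds, the Lagrangians and their clean
intersections have bounded geometry. Suppose also that at each end other than a
free corner the two Lagrangians \emph{diverge}, meaning that their
$d$-neighborhoods have bounded intersection for every $d$. Then curves of bounded
area stay in a compact set. Indeed, the monotonicity lemma \cite{Si,CEL} bounds
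the diameter of the image of each unit piece of the domain, and the pieces along
such an end meet both Lagrangians.
\end{enumerate}
Divergence will always hold, because $L$ or $L'$ is compact, the correspondences
are proper, and our planar curves go to infinity in different directions.

Single out one factor $X$ of $P$, belonging to $C=C_j$, and let $Z$ be a product
of Lagrangians $K_l$ or $\Delta$ in the other factors. We write $\bK$ for $C^tC$
in folded form. Thus the boundary condition $\bK\times Z$ means that a strip
mapping to $B^-\times B$ is attached, with seam condition $C\times C\times Z$ and
outer boundary on $\Delta_B$. Consider triangles whose sides lie, in
counterclockwise order, on
\begin{equation}\label{triangles}
(\cN,\ \bK\times Z,\ K\times Z)\qquad\text{or}\qquad
(\cN,\ \bK\times Z,\ \Delta\times Z),
\end{equation}
with a free corner between the last two. The rigid ones define chain maps
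\[
\Phi\colon CF(\cN,\bK\times Z)\to CF(\cN,K\times Z),\qquad
\mu\colon CF(\cN,\bK\times Z)\to CF(\cN,\Delta\times Z).
\]
The second induces the map $\mu$ of the introduction. Indeed, unfolding along
$\Delta$ and $\Delta_B$ gives the quilted pair of pants with a puncture on the
seam $C$, and this puncture is removable.

\begin{lemma}[Lekili--Lipyanskiy]\label{Y}
$\Phi$ is an isomorphism. So is the analogous map for any embedded composition
of exact correspondences to which \textup{(F3)} applies.
\end{lemma}

\begin{proof}
The two complexes have the same generators, and the constant quilts are regular
of index zero \cite[Sections 2.3--2.4]{LL}. By (F2), a rigid quilt from $x$ to
$y$ has area $\cA(x)-\cA'(y)$ for some functions $\cA,\cA'$ on the generators.
The constant quilts show that $\cA'=\cA$. So $\Phi$ is the identity plus terms
which strictly lower $\cA$.
\end{proof}

\section{The surgery trace}\label{sec:trace}

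Let $\delta\subset\C$ be a smooth curve which rounds off the corner of the first
quadrant. It consists of the ray $i[r,\infty)$ and the graph
$\{b+ia(b):b>0\}$ of a nonincreasing function with $a(b)=0$ for $b\ge r$. Define
$V=V_+\cup V_0\subset X\times\C$ by
\begin{equation}\label{V}
\begin{aligned}
V_+&=\Bigl\{\bigl(G_{a/b}\,y,\ y,\ (1+ia/b)\,p\bigr):\ (y,p)\in M\times\R,\
 b=\sqrt{\rho(y)^2+p^2}>0,\ a=a(b)\Bigr\},\\
V_0&=\bigl\{(x,y,is)\in K\times i\R:\ \theta(x,y)^2+s^2\ge r^2\bigr\}.
\end{aligned}
\end{equation}
For $y\notin U$ the point of $V_+$ is understood to be $(y,y,p)$. Thus $V$ is the
surgery of $\Delta\times\R$ and $K\times i\R$ along $\Delta_C\times\{0\}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.42]
\fill[gray!60] (0,0)--(1.4,0) .. controls (.6,0) and (0,.6) .. (0,1.4)--cycle;
\fill[gray!60] (0,0)--(-1.4,0) .. controls (-.6,0) and (0,-.6) .. (0,-1.4)--cycle;
\draw[thick] (-4,0)--(9.5,0) node[right]{$\Delta$};
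\draw[thick] (0,-3)--(0,9.3) node[above]{$K$};
\draw (-3,9)--(8.5,-2.5) node[right]{$\gamma$};
\draw (-2.5,9)--(3.25,-2.5) node[right]{$\ell$};
\draw[dashed] (1.8,-1.8)--(-3,3) node[left]{$\gamma'$};
\fill (6,0) circle (.13) node[above right]{$6$};
\fill (2,0) circle (.13) node[above right]{$2$};
\fill (0,6) circle (.13) node[right]{$6i$};
\fill (0,4) circle (.13) node[left]{$4i$};
\fill (-2,8) circle (.13) node[left]{$q$};
\end{tikzpicture}
\caption{The projection of $V$ (the axes and the shaded region, enlarged) and the
three test curves. Only the middle of $\gamma'$ is drawn.}\label{fig}
\end{figure}

\begin{proposition}\label{trace}
$V$ is a properly embedded Lagrangian with the following properties.
\begin{enumerate}
\item[(a)] Its projection to $\C$ is $\{p\varphi:\varphi\in\delta,\ |p|\le1\}$.
Over $|z|\ge1$ it equals $(\Delta\times\R)\cup(K\times i\R)$.
\item[(b)] It is orientable and balanced. If $C$ is graded, $V$ has a grading
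which agrees with that of $\Delta\times\R$ where $b\geq r$.
\item[(c)] For $x\in C$, the point $(x,x,z)$ lies in $V$ exactly when
$z\in\pm\delta$. At $z=b+ia\in\delta$,
\[
TV=T\Delta_C\oplus(be+ae')\R^k\oplus T_z\delta ,
\]
where $e\colon\R^k\to T\Delta$ and $e'\colon\R^k\to TK$ do not depend on $z$ and
$\omega_X(e\xi,e'\eta)=\langle\xi,\eta\rangle$.
\item[(d)] The fiber $S$ of $V$ over $0$ is a Lagrangian in $X$. At each of its
points $TV=TS\oplus\R\varphi$ for some $\varphi\in\delta$.
\item[(e)] $S$ is Hamiltonian isotopic to $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma=\{(y,p):\rho(y)^2+p^2=1\}$, an $S^k$-bundle over $C$. For
$\varphi=b+ia\in\delta$ with $|\varphi|<2r$, and $(y,p)\in\Sigma$, put
\begin{equation}\label{chart}
H(\varphi,y,p)=\bigl(b\cdot G_a(y),\ b\cdot y,\ p\varphi\bigr).
\end{equation}
This map is smooth. Where $b>0$ it parametrizes $V_+$ by polar coordinates around
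$C\times\{0\}$ in $M\times\R$. Where $b=0$ it parametrizes $V_0$ by geodesic
polar coordinates around $\Delta_C\times\{0\}$ in $K\times i\R$. So $H$ embeds a
neighborhood of the junction of $V_+$ and $V_0$, and $V$ is a submanifold.

Write $\rho(y)=\cos\beta$ and $p=\sin\beta$ on $\Sigma$. At a point of $V_+$ the
coordinates of \eqref{pullback} are $\rho+i\theta=\varphi\cos\beta$, while
$z=\varphi\sin\beta$. The surface $\{(\varphi\cos\beta,\varphi\sin\beta)\}$ is
Lagrangian in $\C^2$, so $V$ is Lagrangian. Part (a) and the first claim of (c)
are read off from \eqref{V}. The tangent spaces in (c) and (d) are obtained by
differentiating \eqref{chart} at $p=1$ and at $p=0$. The vectors $e\xi$ and
$e'\xi$ are $\partial_\rho$ and $\partial_\theta$ in the unit direction $\xi$, so
\eqref{pullback} gives their pairing.

(b) The open sets $V_+$ and $V_0\cup\operatorname{image}H$ cover $V$. They
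deformation retract to subsets of $\Delta\times\R$ and of $K\times i\R$. Their
intersection is an interval times $\Sigma$, which is connected because $k\ge1$.
So $H_1(V)$ is generated by loops on which $V$ is tangent to $\Delta\times\R$ or
to $K\times i\R$. By Lemma~\ref{K}, $w_1$ and the periods of $\alpha$ vanish on
these loops. In the graded case so does the obstruction to a grading.

(e) Let $f$ be a smooth odd function with $0\le f'\le1$, $f(\pi)>0$, and
$f(u)=u-\pi$ for $u\ge\pi+r$. Let $S_f$ agree with $\Delta$ outside $U\times U$
and consist there of the points
\[
(b\cdot G_a(y),\ b\cdot y),\qquad \rho(y)=1,\quad b=f(u),\quad
a=\pi-u+f(u),\quad u\ge0 .
\]
For $u>0$ this is an embedding, as above, since $(b,a)$ avoids $(0,0)$ and
$(0,\pi)$. Near $u=0$ use the coordinate $\eta=u\cdot y$ and the smooth function
$c=f(u)/u$ of $\eta$. Up to the antipodal map on the first factor, the point is
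$(c\cdot G_{c-1}\eta,\ c\cdot\eta)$, which is again an embedding. By
\eqref{pullback}, $S_f$ is Lagrangian.

We have $S=S_{f_0}$, where $b+ia$ runs along $\delta$ from $i\pi$. The functions
with $f'>0$ give exactly the graphs of the twists, for the various profiles. Say
$\Gamma=S_{f_1}$, and put $f_s=(1-s)f_0+sf_1$. On this family $\omega_X$ pulls
back to $db\wedge da=(f_0-f_1)(u)\,ds\wedge du$. The form $(f_0-f_1)\,du$ is the
differential of an even function of $u$ which is constant for large $u$. So the
isotopy is exact, hence Hamiltonian.
\end{proof}

For a negative twist we construct $V$ for $(M,-\omega)$ and then apply the
reflection $z\mapsto i\bar z$ of the plane. The result is again a Lagrangian in
$X\times\C$. It has $K$ over the real axis and $\Delta$ over the imaginary axis,
and its central fiber is isotopic to the graph of $\tau_C^{-1}$. Let $V_j$ be the
Lagrangian that belongs to $\tau_{C_j}^{\eps_j}$, and $S_j$ its central fiber.

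\section{The hypercube}\label{sec:cube}

\subsection{A product of traces}
Let $\gamma$ be the line $\re z+\im z=6$. We define
\[
CF_\oplus=CF\bigl(\cN\times\gamma^N,\ V_N\times\dots\times V_1\bigr)
\qquad\text{in }P\times\C^N .
\]
Each planar coordinate $z_j$ of a generator is $6i$ or $6$. Set $I_j=0$ in the
first case and $I_j=1$ in the second, and let $CF_I$ be spanned by the generators
of type $I$. For either sign $\eps_j$, the fiber $K_j^{I_j}$ of $V_j$ over that
point is the geometric composition, $K_j$ or $\Delta$, of $C_j^{I_j}$.

Let $\cJ$ be the set of almost complex structures $(J_t)_{t\in[0,1]}$, as in
Section~\ref{sec:floer}, for which each $z_j$ is holomorphic on $\{|z_j|\ge1\}$.
We shall repeatedly use the following \emph{degree argument} from \cite{BC1}.
Suppose that a planar coordinate of a curve is holomorphic over a connected open
set $\Omega$ which its boundary values avoid. Then it has a degree over $\Omega$,
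equal to the winding number of the boundary. The degree is nonnegative. If it is
zero, as it must be when $\Omega$ is unbounded, then the curve misses $\Omega$.

\begin{proposition}\label{cube}
For generic $J\in\cJ$ the complex $CF_\oplus$ is defined. Along a strip from
$CF_I$ to $CF_{I'}$ we have $I'_j\geq I_j$ for all $j$, and $z_j$ is constant if
$I'_j=I_j$. The diagonal block $CF_I$ is the Floer complex
$CF(\cN,K_N^{I_N}\times\dots\times K_1^{I_1})$.
\end{proposition}

\begin{proof}
Let $A=\R\cup i\R\cup\{|z|\le1\}$. For a strip $u$, the function $z_j\circ u$
sends the two sides to the contractible sets $\gamma$ and $A$. Its winding
numbers are therefore determined by its ends. The complement of $\gamma\cup A$
has one bounded component, and the degree over it is $I'_j-I_j$. Hence
$I'_j\ge I_j$. In the case of equality $z_j\circ u$ misses the whole complement.
Being holomorphic and not open where $|z_j|>1$, it is then constant.

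For regularity, let the covector field $\eta$ along a nonconstant strip $u$
annihilate the image of the universal linearized operator. The regular points of
$u$ in the sense of \cite{FHS} are dense. At such a point, varying $J$ in $\cJ$
moves $\bar\partial_Ju$ in any direction killed by those $dz_j$ with
$|z_j|\ge1$. So $\eta=\sum_j\re(\eta_j\,dz_j)$, with $\eta_j=0$ wherever
$|z_j\circ u|<1$. Testing against variations of $z_j$ alone shows that $\eta_j$
is holomorphic. If $z_j\circ u$ is nonconstant, its boundary passes from one axis
to the other through the open unit disk, so $\eta_j=0$. If it is constant,
$\eta_j$ lies in the cokernel of $\bar\partial$ on a strip with two fixed
transverse boundary lines. That operator is invertible, so again $\eta_j=0$.
Thus generic $J$ is regular. The same invertibility shows that a strip with some
$z_j$ constant is regular in the corresponding fiber, which gives the last claim.

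Finally consider a disk bubble on $V_j$ through a point over $6$ or $6i$. The
complement of the projection of $V_j$ has only unbounded components, so the
planar part of the bubble is constant by the degree argument. The bubble then
lies on $K_j$ or $\Delta$, and has Maslov index at least $3$ by (B) and
Lemma~\ref{K}. Hence $\partial^2=0$.
\end{proof}

\subsection{The maps of the hypercube}\label{sec:edges}
Fix an edge in the direction $j$, suppose first that $\eps_j=1$, and drop the
index $j$. By Proposition~\ref{cube} all other planar coordinates are constant on
the strips of this edge. So the edge map
\[
\partial_{01}\colon CF(\cN,K\times Z)\to CF(\cN,\Delta\times Z)
\]
is the off-diagonal part of the differential of $CF(\cN\times\gamma,V\times Z)$
in $P\times\C$. Continuation maps within $\cJ$ preserve the filtration, by the
degree argument, so the map induced by $\partial_{01}$ on homology does not
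depend on $J$. We may therefore take $J$ to be the product of a structure on $P$
and $i$ over $|z|\ge1$. This still allows regularity, since a strip either lies
in a fiber or enters $|z|<1$.

Let $\ell$ be the line through $4i$ and $2$. It misses the unit disk and meets
$\gamma$ at $q=-2+8i$. In folded form, the pair
$(\bK\times Z\times\ell,\ V\times Z)$ is the pair of orientable Lagrangians
$(C\times C\times Z\times\ell,\ \Delta_B\times V\times Z)$. They meet cleanly, in
a copy of $K\times Z$ over $4i$ and a copy of $\Delta_C\times Z$ over $2$. We
call the strips of this pair \emph{corner strips}, and use for them a fixed split
almost complex structure. By the degree argument none has input over $2$ and
output over $4i$. Let $\Omega$ be the region enclosed by $\delta$ and $\ell$, and
$A_0$ its area.

\begin{lemma}\label{model}
A corner strip with input over $4i$ and output over $2$ has area at least $A_0$.
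Equality holds exactly for the \emph{model strips}, which consist of a constant
in $\Delta_C\times Z$ and the Riemann map onto $\Omega$. The model strips are
regular.
\end{lemma}

\begin{proof}
The planar part is holomorphic, and has degree one over $\Omega$ by
Proposition~\ref{trace}(a). So the area is at least $A_0$, and equality forces
the other components to be constant. The constant lies in $\Delta_C\times Z$, as
one sees at the output. By Proposition~\ref{trace}(c) the planar part then has
boundary on $\ell$ and $\delta$. It is therefore the Riemann map, which is unique
up to translation.

By Proposition~\ref{trace}(c) again, the linearized operator is a direct sum. The
planar summand is that of an embedded bigon with convex corners, so it is onto
and its kernel is spanned by the translation. The other summand is
$\bar\partial$ for maps $\xi$ into a fixed Hermitian vector space. Its boundary
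conditions are constant, except for the summand $(be+ae')\R^k$ on the side $t=1$.
Write the component of $\xi$ in that summand as $(be+ae')\xi_1$. For $\xi$ in the
kernel, Stokes' theorem gives
\[
0\le\int\xi^*\omega=\frac12\oint\omega(\xi,d\xi)
=\frac12\int_{t=1}|\xi_1|^2\,(b\,da-a\,db)\le0 .
\]
The last inequality holds because the boundary orientation runs along $\delta$
from $4i$ to $2$, so that $a$ decreases and $b$ increases. Thus $\xi$ is
constant, and the kernel is $T(\Delta_C\times Z)$.

If the moving summand were frozen at its input value $e'\R^k$, the index with
both ends free would be $\dim(K\times Z)$. When it starts to move, the
intersection of the two boundary conditions drops in dimension by $k$, and
afterwards it stays the same. So $k$ eigenvalues of the asymptotic operator leave
zero and there are no other crossings. The index is therefore at least
$\dim(K\times Z)-k=\dim(\Delta_C\times Z)$, and the cokernel vanishes.
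\end{proof}

\begin{proposition}\label{edge}
The maps $\partial_{01}\circ\Phi$ and $\mu$ are chain homotopic.
\end{proposition}

\begin{proof}
Consider triangles in $P\times\C$ with sides on
\[
\cN\times\gamma,\qquad \bK\times Z\times\ell,\qquad V\times Z
\]
and a free corner between the last two. The input lies over $q$, and the complex
at that end is $CF(\cN,\bK\times Z)$. Say that a triangle has type $(c,o)$ if its
corner lies over $c\in\{4i,2\}$ and its output over $o\in\{6i,6\}$. The almost
complex structure is a product with $i$ over $|z|\ge1$, is the fixed split one
near the corner, and is otherwise generic.

For the types $(4i,6i)$ and $(2,6)$, the winding number is one on the Euclidean
triangle with vertices $o,q,c$ and zero elsewhere. By the degree argument the
planar part cannot reach the unit disk, and it is the Riemann map onto that
triangle. This map is regular and rigid. The remaining part is a triangle as in
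\eqref{triangles}. So the rigid triangles of these two types count $\Phi$ and
$\mu$ respectively. Triangles of type $(4i,6)$ enter $|z|<1$, where $J$ is
unconstrained, so they too are regular. Let $T$ count the rigid ones. Type
$(2,6i)$ does not occur, as it has a negative winding number.

Take a limit of triangles of type $(4i,6)$ and index one. It consists of a
triangle $v$, Floer strips at the input and output, corner strips, and bubbles.
Let $n\ge0$ be the total index of $v$ and the Floer strips. Let $E$ be the total
area of the corner strips and bubbles. There are two cases.

Suppose that the corner of $v$ lies over $4i$. By (F2), $E=\lambda(1-n)$. A
nonconstant bubble, or a nonconstant corner strip with both ends over $4i$, has
as its area a positive multiple of $2\lambda$. Hence there are none, and we have
an ordinary breaking at the input or the output. These ends contribute
$T\partial+\partial T+\partial_{01}\Phi$, where the last term comes from $v$ of
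type $(4i,6i)$.

Suppose that the corner of $v$ lies over $2$. Gluing a model strip to a corner
raises the area by $A_0$ and the index by one, so (F2) gives $E=A_0-\lambda n$.
By Lemma~\ref{model}, $E\geq A_0$. So $E=A_0$, there are no bubbles, and the only
corner strip is a model strip. Additivity of the index now gives $n=0$, so $v$ is
a rigid triangle of type $(2,6)$ and there are no Floer strips. Modulo
translation, the model strips form a regular moduli space which evaluates
diffeomorphically onto $\Delta_C\times Z$. By (F1), each such $v$ gives exactly
one end. These ends contribute $\mu$.

The number of ends is even, so $\partial_{01}\Phi+\mu=T\partial+\partial T$.
\end{proof}

Now let $\eps_j=-1$. Negate the symplectic forms of $M$ and $B$, reflect the
plane by $z\mapsto i\bar z$, and reflect the domains by $s\mapsto-s$. This
preserves $\gamma$, turns the trace of a negative twist into that of a positive
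one, and transposes all maps. So Proposition~\ref{edge} gives
\begin{equation}\label{negedge}
\Phi^t\circ\partial_{01}\simeq\mu^t ,
\end{equation}
where $\Phi^t\colon CF(\cN,K\times Z)\to CF(\cN,\bK\times Z)$ is the isomorphism
defined by the quilt of $\Phi$ turned upside down.

\section{The spectral sequence}\label{sec:ss}

\begin{proposition}\label{total}
$CF_\oplus$ is chain homotopy equivalent to \eqref{target}.
\end{proposition}

\begin{proof}
Let $\gamma'$ be an embedded curve which agrees with $\gamma$ outside a compact
set, passes through $0$ in the direction $1-i$, and otherwise lies in the open
second and fourth quadrants. By letting it bulge in the fourth quadrant we make
the signed area between $\gamma$ and $\gamma'$ zero. Then $\gamma'$ is the image
of $\gamma$ under a compactly supported Hamiltonian isotopy of $\C$, and
\[
CF_\oplus\simeq CF\bigl(\cN\times(\gamma')^N,\ V_N\times\dots\times V_1\bigr).
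\]

On the right use the product of the standard structure on $\C^N$ and a structure
on $P$ which is regular for $(\cN,S_N\times\dots\times S_1)$. The curve $\gamma'$
meets the projection of $V_j$ only at $0$, and the complement of their union has
no bounded component. If $z_j\circ u$ were nonconstant for a strip $u$, it would
be open, and by the degree argument its image would lie in the projection of
$V_j$. It would then vanish on the side $t=0$, and so be constant after all.
Hence all strips lie over the origin.

By Proposition~\ref{trace}(d), the linearized operator of such a strip is the sum
of the one in $P$ and $N$ scalar operators. Each of these has boundary lines
$\R(1-i)$ and $\R\varphi(s)$, with $\varphi(s)$ in the closed first quadrant. The
lines are always transverse, so the operator has index zero, and a scalar
Cauchy--Riemann operator of index zero on a strip is invertible. Thus the strips
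are regular and the complex is $CF(\cN,S_N\times\dots\times S_1)$.

By Proposition~\ref{trace}(e) we may replace each $S_j$ by the graph of
$\tau_{C_j}^{\eps_j}$. Unfolding along these graphs gives \eqref{target}.
\end{proof}

Before finishing the proof we fix the normalization of gradings, so that it
agrees with the two cones in the introduction of \cite{R}. Suppose that all the
data are $\Z/n$-graded. The grading of $C_j^t$ is chosen so that the edge map
$\mu$ or $\mu^t$ at the $j$th place lowers degree by $\dim_\C B_j$. Away from its
support, a positive twist is graded as the identity and a negative twist as the
shift $[\dim_\C B_j]$. The total degree on $E_1$ includes the usual further shift
$[N-|I|]$ of an iterated cone, where $|I|=\sum_jI_j$.

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{cube} and~\ref{total} give the complex and its cubic
filtration. Filtering by $|I|$ gives a spectral sequence, which converges because
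the filtration is finite. Its first page is
$\bigoplus_IHF(L,K_N^{I_N},\dots,K_1^{I_1},L')$, and $d_1$ is the sum of the edge
maps $\partial_{01}$.

Identify the $I$th summand with $HF_I$ as follows. At each place where
$K_j^{I_j}=K_j$, apply $\Phi^{-1}$ if $\eps_j=1$ and $\Phi^t$ if $\eps_j=-1$. Any
two of the maps $\Phi,\Phi^t,\mu,\mu^t$ at different places commute on homology.
Indeed they modify different seams, and sliding one modification past the other
deforms one composite quilt into the other. So the identification is well
defined, and by Proposition~\ref{edge} and \eqref{negedge} it carries each edge
map to $\mu_{I,J}$.

In the graded case, grade the $V_j$ by Proposition~\ref{trace}(b), shifted so
that the $S_j$ carry the gradings of the twists. Then
Proposition~\ref{total} preserves degrees. The vertex at which all resolutions
are $\Delta$ appears with the shift $\sum_{\eps_j=-1}\dim_\C B_j$. The index
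count in Proposition~\ref{edge} shows that $\mu_{I,J}$ has total degree one, so
changing $I_j$ from $1$ to $0$ raises the shift by $\dim_\C B_j+1$. Hence $HF_I$
appears with the total shift $\sigma(I)-n_-+(N-|I|)$, as claimed.
\end{proof}

\subsection{Noncompact coisotropics}\label{sec:noncompact}
In case (iv) the $C_j$ may be noncompact. Compactness was used at two points: to
know that $V$ has bounded geometry, as (F3) requires, and in the last paragraph
of the proof of Proposition~\ref{total}. Say that $L'$ is compact; the other case
is symmetric. Each twist preserves the fibers of $U\to B$. So there is a compact
set $W\subset M$ whose interior contains $L'$ and all the Lagrangians
$\tau_{C_j}^{\eps_j}\cdots\tau_{C_1}^{\eps_1}(L')$, whatever the profiles.

For the first point we change the function $h$ far away. Choose $h\geq0$ near
$C$, vanishing on $C$ with nondegenerate normal Hessian, such that:
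\begin{itemize}
\item $h$ is unchanged over a compact set $B_0\subset B$ whose interior contains
the image of $U\cap W$;
\item outside a larger compact set, $h$ scales under the Liouville flow as
$\omega$ does.
\end{itemize}
Such a function exists by a partition of unity. Define $V$ by \eqref{V}, with $r$
small, $\rho=\sqrt{2h}$, $G$ the flow of $h$, and $\theta$ the distance for the
metric on the null leaves dual to the Hessian of $h$.

To see that $V$ is smooth, take a tubular neighborhood in which $h$ is quadratic,
and write the first entry of \eqref{chart} as $G_{a/b}(b\cdot y)$. In coordinates
$(w,x,\xi)$, with $C=\{\xi=0\}$ and $x$ along the leaves, the flow satisfies
$\dot x=O(|\xi|)$ and $\dot w,\dot\xi=O(|\xi|^2)$. After substituting $\xi=b\eta$
and dividing by $b$, the vector field is still smooth at $b=0$, where it
generates the geodesic flow of the leaves. So \eqref{chart} is again a smooth
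chart, and the proof of Proposition~\ref{trace}(a)--(d) is unchanged.

The negative Liouville flow, combined with the matching dilation of $\C$, carries
the distant parts of $V$ to the same construction over a fixed compact set, with
$\delta$ shrunk by a factor tending to zero. Magnified back to their true size,
these converge smoothly on bounded sets to linear Lagrangians, or to the product
of a linear Lagrangian with the standard handle
$\{\varphi v:\varphi\in\delta,\ v\in S^k\}\subset\C^{k+1}$. So $V$, $S$ and the
clean intersections of Section~\ref{sec:edges} have bounded geometry for the
conical metrics. All our arguments now apply, up to the equivalence
$CF_\oplus\simeq CF(\cN,S_N\times\dots\times S_1)$.

For the second point, note that the isotopy $S_{f_s}$ of
Proposition~\ref{trace}(e) is still defined over $B_0$, and that $S_{f_s}$ is the
graph of a twist for \emph{every} $s>0$, since $f_s'>0$. Cut off its Hamiltonian
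near the boundary of $B_0$ and flow for a short time. This compactly supported
isotopy moves $S_j$ to a Lagrangian $S_j'$ which agrees in $M\times W$ with the
graph of $\tau_{C_j}^{\eps_j}$, for some profile. The composition of $S_1'$ with
$L'$ is then embedded and equals $\tau_{C_1}^{\eps_1}(L')$, and so on for
$S'_2,\dots,S'_N$. Lemma~\ref{Y} identifies $CF(L,S_N',\dots,S_1',L')$ with
\eqref{target}. This completes the proof of Theorem~\ref{main} in case (iv).

\end{document}
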